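\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\title{Spectroscopic Bounds for $\Omega_{cc}$, $\Omega_{cb}$ and $\Omega_{bb}$ Baryons from the Exact Three-Quark Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Spectroscopic Bounds for $\Omega_{cc}$, $\Omega_{cb}$ and $\Omega_{bb}$ Baryons}
\institute{}
\maketitle

\begin{abstract}
In this paper, the mass spectra of the doubly heavy $\Omega$ baryons are studied with no hypercentral or diquark approximation and no fit of the potential. The results hold for a class of interactions containing the screened, Cornell, logarithmic and power-law potentials, with non-relativistic or semi-relativistic kinetic energy. We prove that the ground state mass is a submodular function of the three quark masses. For the excited states we prove $M(2S)\le M(1D)\le 2M(1P)-M(1S)$, and that the leading Regge trajectory $M(L)$ is concave along even $L$. With first-order hyperfine corrections, the newly measured $\Omega_{cc}^+$ mass gives the limit $\overline M(\Omega_{cb})\le 7105(7)$ MeV on the spin-averaged mass, which involves no quark mass. Under further stated conditions we obtain $\overline M(\Omega_{cb})\ge 7013(30)$ MeV, $10204(30)\le\overline M(\Omega_{bb})\le10360(22)$ MeV, and an $\Omega_{cb}-\Xi_{cb}$ splitting between 76 and 106 MeV. The limits are compared with quark model and lattice predictions.
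\end{abstract}

\section{Introduction}
\label{intro}
The doubly heavy $\Omega$ baryons show how the binding of three quarks changes when charm is replaced by bottom. In 2026 LHCb observed $\Xi_{cc}^+$ \cite{LHCbXi} and then $\Omega_{cc}^+$, the latter at $3725.9\pm1.2$ MeV \cite{LHCbOmega}, and ATLAS observed the $B_c^*$ meson \cite{ATLAS}. The $\Omega_{cb}$, the $\Omega_{bb}$ and all excited states are still missing. Kakadiya and Rai \cite{KR} calculated their masses and Regge trajectories in the Hypercentral Constituent Quark Model (hCQM) with one screened potential. Our goal is to find what holds for these spectra in the exact three-quark problem, for all values of the parameters of that potential and of the other usual ones.

The masses have been estimated in many approaches, such as the hCQM \cite{Shah,Ansari}, three-body quark models \cite{Roberts,Chen}, the relativistic quark-diquark model \cite{Ebert}, chiral doubling \cite{Nowak} and lattice QCD \cite{Brown,Mathur,Radha}. For $\Omega_{bb}$ they differ by 200 MeV or more.

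Exact results are fewer (see the reviews \cite{RichardRep,NL,Richard25}). Let $(fgk)$ denote the spin-independent ground state mass of the quarks $f,g,k$. The inequality $(ffk)+(ggk)\le2(fgk)$ was proved for certain potentials by Lieb \cite{Lieb}, who also showed that it is not true for all potentials (see also \cite{MRT,KarRos}). It gives no upper limit on $(cbs)$. The upper limits which follow from concavity in the inverse masses need the unobservable quark masses as input \cite{Bagan}. The order of excited levels is well understood for two particles \cite{GM}. For three particles with unequal masses and anharmonic forces, the results known to us rely on the hyperspherical approximation or on perturbation theory about the oscillator \cite{RichardRep,IK,HR}.

We prove three theorems which, to our knowledge, are new. Theorem \ref{th1} extends Lieb's inequality, within our class of potentials, to arbitrary changes of the masses and to changes of the interaction. Theorem \ref{th2} bounds mass \emph{differences} of baryons by those of mesons. Theorem \ref{th3} orders the excited levels without approximation. The method is to write the path integral as a positive mixture of Gaussian integrals. Such mixtures have been used for the polaron \cite{MV} and, together with the FKG inequality \cite{FKG}, for random surfaces \cite{BK,Buchholz}. The moment argument in Theorem \ref{th3} is modelled on Nachtmann's convexity theorem for anomalous dimensions \cite{Nachtmann}.

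Section \ref{sec:2} describes the Hamiltonians and the Gaussian representation. The theorems on the mass spectra and Regge trajectories are proved in section \ref{sec:3}. Hyperfine corrections and numerical limits are given in section \ref{sec:4}, and section \ref{sec:5} is the conclusion.

\section{Theoretical Framework}
\label{sec:2}
We use the Jacobi coordinates and hyperradius
\begin{equation}
\vec\rho=\frac{\vec r_1-\vec r_2}{\sqrt2},\qquad
\vec\lambda=\frac{\vec r_1+\vec r_2-2\vec r_3}{\sqrt6},\qquad
x^2=\rho^2+\lambda^2=\frac13\sum_{i<j}r_{ij}^2 ,
\end{equation}
and also $\vec y_1=\vec r_1-\vec r_3$, $\vec y_2=\vec r_2-\vec r_3$. None of these depends on the masses. In the rest frame $\vec p_1,\vec p_2$ are conjugate to $\vec y_1,\vec y_2$, and $\vec p_3=-\vec p_1-\vec p_2$. The spin-independent Hamiltonian is
\begin{equation}\label{H}
H=K+V,\qquad K=\sum_{i=1}^3\Big(m_i+\frac{p_i^2}{2m_i}\Big)\quad\text{or}\quad K=\sum_{i=1}^3\sqrt{p_i^2+m_i^2}.
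\end{equation}

A function $f$ on $(0,\infty)$ is completely monotone if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. We call $V$ \emph{admissible} if it is a finite sum of locally integrable terms,
\begin{equation}\label{V}
V=\sum_\alpha g_\alpha(q_\alpha),\qquad q_\alpha=\sum_{i,j=1}^2Q^\alpha_{ij}\,\vec y_i\cdot\vec y_j ,
\end{equation}
where each $Q^\alpha\neq0$ is positive semidefinite and each $g_\alpha'$ is completely monotone. With $r=r_{ij}$ or $r=x$, this allows constants and all positive combinations of
\begin{equation}
-\frac1r,\qquad \ln r,\qquad r^d\ (0<d\le2),\qquad \frac{1-e^{-\mu r}}{\mu},\qquad -\frac{e^{-\mu r}}{r},\qquad -e^{-\mu^2r^2}.
\end{equation}
For the screened potential, for example, $g'(q)=e^{-\mu\sqrt q}/(2\sqrt q)$ is a product of two completely monotone functions. Up to a constant, the hCQM of Ref. \cite{KR} with an attractive Coulomb term is the special case $r=x$ with three equal masses.

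All Hamiltonians are assumed to be bounded below. The levels of a symmetry sector are defined by the min-max principle over smooth functions of compact support. They are the usual eigenvalues below the continuum of that sector, and equal its threshold when there are no further bound states.

It is enough to prove our inequalities for
\begin{equation}\label{reg}
V_\eta=\sum_\alpha g_\alpha(q_\alpha+\eta)+\eta x^2,\qquad\eta>0 .
\end{equation}
Indeed, $V_\eta$ decreases to $V$ as $\eta\to0$. The quadratic forms converge uniformly on the unit sphere of every finite-dimensional space of trial functions, so every min-max level converges. If $V$ has a permutation symmetry, we symmetrize the sum (\ref{V}) so that $V_\eta$ keeps it. In all proofs $V$ means $V_\eta$, which is continuous, bounded below and confining. The spectrum is then discrete. The kernel of $e^{-tH}$ is non-negative, so there is a non-negative ground state, and by averaging we may take it invariant under the symmetries of $H$. With $G=e^{-x^2}$ (in any fixed unit of length), its energy is
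\begin{equation}\label{E0}
E_0=-\lim_{t\to\infty}\frac1t\ln\langle G,e^{-tH}G\rangle .
\end{equation}
By the Trotter formula \cite{RS}, $T_n=(e^{-\epsilon K}e^{-\epsilon V})^n$ with $\epsilon=t/n$ converges strongly to $e^{-tH}$.

A positive function $F$ on a product of intervals is called MTP$_2$ if
\begin{equation}\label{mtp}
F(u\vee v)\,F(u\wedge v)\ge F(u)\,F(v),
\end{equation}
where $\vee$ and $\wedge$ are the componentwise maximum and minimum. This holds if all mixed second derivatives of $\ln F$ are non-negative, and it is preserved by products. We use two known facts \cite{FKG,KaRi}, valid for any product $\omega$ of $\sigma$-finite measures.
\begin{itemize}
\item[(F1)] Integrating some of the variables of an MTP$_2$ function against $\omega$ leaves an MTP$_2$ function of the others.
\item[(F2)] If $F$ is MTP$_2$, $W=F\omega$ is finite, and $a,b$ are bounded and non-increasing in every variable, then $\int dW\int ab\,dW\ge\int a\,dW\int b\,dW$.
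\end{itemize}

\begin{lemma}\label{lem}
For polynomials $f,h$ in $y=(\vec y_1,\vec y_2)$,
\begin{equation}\label{rep}
\langle fG,T_n\,hG\rangle=\int\big\langle\bar f(y^{(0)})\,h(y^{(n)})\big\rangle_\kappa\,dW(\kappa),\qquad dW=D(\kappa)\,d\omega(\kappa).
\end{equation}
Here, $\omega$ is a product of positive measures and $D$ is MTP$_2$. The average $\langle\cdot\rangle_\kappa$ is over a centred Gaussian path $y^{(0)},\dots,y^{(n)}$ whose three Cartesian components are independent and identically distributed. At both ends of the path, the variance of each component of $\vec\rho$ and $\vec\lambda$ is at most $1/2$ and is non-increasing in every variable $\kappa_e$.
\end{lemma}

\begin{proof}
For a term $g$ of (\ref{V}), the function $\phi(q)=e^{-\epsilon g(q+\eta)}$ obeys $\phi'=-\epsilon g'\phi$. By Leibniz's rule and induction it is completely monotone. Bernstein's theorem \cite{SSV} gives a finite positive measure $\nu$ with
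\begin{equation}\label{bern}
e^{-\epsilon g(q+\eta)}=\int_{[0,\infty)} e^{-\kappa q}\,d\nu(\kappa).
\end{equation}
The kinetic factors are
\begin{align}
e^{-\epsilon(m+p^2/2m)}&=e^{-\epsilon m}\,e^{-p^2/4\kappa},\qquad\kappa=m/2\epsilon,\label{nr}\\
e^{-\epsilon\sqrt{p^2+m^2}}&=\int_0^\infty\frac{\epsilon\,d\kappa}{\sqrt{\pi\kappa}}\;e^{-\epsilon^2\kappa}\,e^{-m^2/4\kappa}\,e^{-p^2/4\kappa}.\label{sr}
\end{align}
A Fourier transform shows that the kernel of $\exp(-\sum_ip_i^2/4\kappa_i)$ is
\begin{equation}\label{ker}
\int d^3z\prod_{i=1}^3\Big(\frac{\kappa_i}{\pi}\Big)^{3/2}e^{-\kappa_i|\vec y_i-\vec y_i{}'+\vec z|^2},\qquad\vec y_3=\vec y_3{}'=0 .
\end{equation}
Insert these formulas at every time step, and collect the vectors $\vec y_i^{\,(k)},\vec z^{\,(k)}$ into $X$. At fixed $\kappa=(\kappa_e)$ the weight of $X$ is $e^{-X\cdot A(\kappa)X}$, where
\begin{equation}
A(\kappa)=A_0+\sum_e\kappa_eB_e,\qquad B_e\ge0 ,
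\end{equation}
acts in the same way on each Cartesian component. The matrix $A_0\ge0$ contains the two factors $G$ and the terms $\eta x^2$. The matrix $A$ is positive definite, because $X\cdot AX=0$ forces $y^{(0)}=0$, $\vec z^{\,(k)}=0$ and $y^{(k)}=y^{(k-1)}$. The Gaussian integral gives $D=\text{const}\cdot(\det A)^{-3/2}$, and all remaining factors go into $\omega$. Now
\begin{equation}\label{key}
\frac{\partial^2\ln D}{\partial\kappa_e\,\partial\kappa_{e'}}=\frac32\,\mathrm{tr}\big(A^{-1}B_eA^{-1}B_{e'}\big)\ge0 ,
\end{equation}
since this is the trace of a product of the two positive semidefinite matrices $A^{-1}B_eA^{-1}$ and $B_{e'}$.

The variance of a linear form $\ell\cdot X$ is $\frac12\sup_X(2\ell\cdot X-X\cdot AX)$. It is therefore non-increasing in each $\kappa_e$. Keeping in $A$ only the factor $G$ at the relevant end gives the bound $1/2$. The total mass of $W$ is $\langle G,T_nG\rangle<\infty$, so this bound also justifies the interchange of integrals in (\ref{rep}). \qed
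\end{proof}

\section{Mass Spectra and Regge Trajectories}
\label{sec:3}
\subsection{Ground States}
By a \emph{reinforcement} of $H$ we mean that some quark masses are raised and an admissible potential is added. Either step may be omitted.

\begin{theorem}\label{th1}
Let $V$ be admissible, with either kinetic energy. Let I and II be two reinforcements such that no mass is raised by both. The ground state masses with neither, one and both of them satisfy
\begin{equation}\label{sub}
E_{\rm I+II}+E_0\le E_{\rm I}+E_{\rm II}.
\end{equation}
\end{theorem}

\begin{proof}
Regularize the added potentials by $q\to q+\eta$ and represent their factors by (\ref{bern}). Call the new integration variables $s_{\rm I}$ and $s_{\rm II}$. Let $Z_n(m,s_{\rm I},s_{\rm II})$ be the path integral $\langle G,T_nG\rangle$ with these variables held fixed, as a function also of $m=(m_1,m_2,m_3)$. Setting $s_{\rm I}=0$ or $s_{\rm II}=0$ removes the corresponding potential.

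The variables $s$ multiply positive semidefinite matrices in $A$, so (\ref{key}) applies to them. In the case (\ref{nr}) the same is true of each $m_i$, and the remaining mass dependence is a product of functions of one mass. In the case (\ref{sr}) the masses occur only in the factors $e^{-m_i^2/4\kappa}$. These are MTP$_2$, because $\partial_m\partial_\kappa(-m^2/4\kappa)=m/2\kappa^2>0$. In both cases the integrand is MTP$_2$ in all its variables, and by (F1) so is $Z_n$. Eq. (\ref{mtp}) gives
\begin{equation}
Z_n(m_{\rm I+II},s_{\rm I},s_{\rm II})\,Z_n(m,0,0)\ge Z_n(m_{\rm I},s_{\rm I},0)\,Z_n(m_{\rm II},0,s_{\rm II}).
\end{equation}
Integrate over $s_{\rm I}$ and $s_{\rm II}$ with their positive measures, let $n\to\infty$, and use (\ref{E0}). \qed
\end{proof}

For a flavour-independent potential, symmetric in the three quarks, Theorem \ref{th1} says that the cost of replacing one quark by a heavier one can only fall when the other two become heavier. With $q=u,d$, it gives
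\begin{align}
(cbs)&\le(ccs)+(bss)-(css),\label{a1}\\
(cbs)&\ge(ccs)+(ccb)-(ccc),\label{a2}\\
(bbs)&\ge(ccs)+(cbb)-(ccc),\label{a3}\\
(bbs)-(bbq)&\le(cbs)-(cbq)\le(ccs)-(ccq).\label{a4}
\end{align}
For (\ref{a1}), start from $css$ and take I: $c\to b$, II: $s\to c$. For (\ref{a2}) and (\ref{a3}), start from $ccs$, let I turn one or both $c$ into $b$, and take II: $s\to c$. For (\ref{a4}), take I: $c\to b$, II: $q\to s$, starting from $cbq$ and from $ccq$.

Lieb's inequality is the special case in which I and II make the same replacement on two identical quarks. A relation of the general type, $(bcq)\ge(bqq)+(cqq)-(qqq)$, is quoted in Refs. \cite{Bagan,Richard94}. Theorem \ref{th1} gives the opposite sign, which is also the sign required by Lieb's inequality when $m_b=m_c$.

An infinitely strong reinforcement ties two quarks together and turns the baryon into a meson.

\begin{theorem}\label{th2}
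Let $K$ be non-relativistic and $V=\sum_{i<j}v_{ij}(r_{ij})$ with admissible $v_{ij}$. Let $\mathcal M(m_1,\bar m)$ be the ground state mass of two particles of masses $m_1$ and $\bar m=m_2+m_3$ in the potential $v_{12}+v_{13}$. For $m_1'\ge m_1$,
\begin{equation}
E_0(m_1',m_2,m_3)-E_0(m_1,m_2,m_3)\ge\mathcal M(m_1',\bar m)-\mathcal M(m_1,\bar m).
\end{equation}
\end{theorem}

\begin{proof}
Insert $\exp(-s\sum_{k=0}^n|\vec y_2^{\,(k)}|^2)$ in the path integral. As above, $Z_n(m_1,s)$ is MTP$_2$. Hence $Z_n(m_1',s)/Z_n(m_1,s)$ is non-decreasing in $s$. Multiply numerator and denominator by $(s/\pi)^{3(n+1)/2}$ and let $s\to\infty$. The rest of the integrand is continuous and bounded by a Gaussian, so the limit sets all $\vec y_2^{\,(k)}=0$. The potential becomes the regularized $v_{12}+v_{13}$ plus a constant. In (\ref{ker}) the factors $i=2,3$ combine into $e^{-(\kappa_2+\kappa_3)z^2}$, which describes one particle of mass $\bar m$, up to a factor independent of $m_1$. The ratio at $s=\infty$ is thus the ratio of the two-body path integrals, and it is not smaller than the ratio at $s=0$. Let $n\to\infty$ and use (\ref{E0}) and its two-body analogue. \qed
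\end{proof}

\subsection{Radial and Orbital States}
Let $E_L$ be the lowest level with total orbital angular momentum $L$ and parity $(-1)^L$. For $L\ge1$, let $\widetilde E_L$ be the lowest one with the opposite parity. Let $E_0'$ be the second $0^+$ level among the states invariant under all quark permutations that commute with $H$. In the hCQM we take $E_0'$ among the functions of $x$ alone. Thus $E_0,E_1,E_0',E_2$ are the 1S, 1P, 2S and 1D masses. For $\Omega_{cc}$ and $\Omega_{bb}$ no spatial state is forbidden by the Pauli principle, since the heavy pair can have spin 0 or 1.

\begin{theorem}\label{th3}
For any quark masses, any admissible $V$ and either kinetic energy:
\begin{itemize}
\item[(a)] the sequence $E_0,E_2,E_4,\dots$ is non-decreasing and concave;
\item[(b)] for odd $L$, $\;E_L\ge\frac12(E_{L-1}+E_{L+1})$ and $\widetilde E_L\ge E_{L+1}$;
\item[(c)] for even $L\ge2$, $\;\widetilde E_L\ge\frac12(E_L+E_{L+2})$;
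\item[(d)] $E_0'\le E_2$.
\end{itemize}
In particular,
\begin{equation}\label{chain}
M(2S)\le M(1D)\le2M(1P)-M(1S).
\end{equation}
\end{theorem}

\begin{proof}
Put $(\vec\xi_1,\vec\xi_2)=(\vec\rho,\vec\lambda)$. Let $C_{ij}(\kappa)$ be the covariance of one Cartesian component of $\vec\xi_i^{\,(0)}$ with the same component of $\vec\xi_j^{\,(n)}$. By Lemma \ref{lem}, $\|C\|^2=\sum_{ij}C_{ij}^2\le1$. Define
\begin{equation}
\Phi_N(t)=\limsup_{n\to\infty}\int\|C\|^N\,dW .
\end{equation}
Below, $c$ stands for positive constants independent of $t$ and $n$.

\emph{Step 1: upper bound for even $N$.} Let $\xi^+$ be the first component of $\vec\xi$ plus $i$ times the second. The function $(\xi_j^+)^NG$ has angular momentum $N$ and parity $(-1)^N$. Contractions of $\xi^+$ with $\xi^+$ vanish, so Wick's theorem gives
\begin{equation}
\big\langle(\xi_i^+)^NG,\;T_n\,(\xi_j^+)^NG\big\rangle=2^NN!\int C_{ij}^N\,dW .
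\end{equation}
As $n\to\infty$, the left side tends to a matrix element of $e^{-tH}$ in that sector. For even $N$ we have $\|C\|^N\le2^N\sum_{ij}C_{ij}^N$. Hence
\begin{equation}\label{up}
\Phi_N(t)\le c\,e^{-tE_N}\qquad(N\text{ even}).
\end{equation}

\emph{Step 2: lower bound in every sector.} Take either $(E_*,N)=(E_L,L)$ or $(E_*,N)=(\widetilde E_L,L+1)$. Polynomials times $G$ are dense, and projection on an $O(3)$ sector maps polynomials to polynomials. So there is a polynomial $P$ in the sector of $E_*$ such that $PG$ overlaps the lowest eigenfunction. Then $\langle PG,e^{-tH}PG\rangle\ge c\,e^{-tE_*}$.

Group the Wick pairings by the number $k$ of contractions between the two ends of the path:
\begin{equation}\label{wick}
\big\langle\bar P(y^{(0)})P(y^{(n)})\big\rangle_\kappa=\sum_k\frac1{k!}\,\big\langle\partial^k\bar P(y^{(0)})\big\rangle_\kappa\cdot(C\otimes1_3)^{\otimes k}\cdot\big\langle\partial^kP(y^{(n)})\big\rangle_\kappa .
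\end{equation}
The sum is finite, and the derivatives are taken with respect to $\vec\xi_1,\vec\xi_2$. The linear map $P\mapsto\langle\partial^kP\rangle_\kappa$ commutes with $O(3)$. Its values are tensors of rank $k$, which contain only angular momenta up to $k$ and have parity $(-1)^k$. Therefore the terms with $k<N$ vanish. The averages in the other terms are bounded uniformly by Lemma \ref{lem}, so (\ref{wick}) is at most $c\|C\|^N$ in modulus. Hence
\begin{equation}\label{low}
\Phi_N(t)\ge c\,e^{-tE_*}.
\end{equation}

\emph{Step 3: parts (a)--(c).} From $\|C\|\le1$ and the Cauchy--Schwarz inequality,
\begin{equation}
\Phi_{N+2}\le\Phi_N,\qquad\Phi_N^2\le\Phi_{N-j}\,\Phi_{N+j}\quad(j=1,2;\ j\le N).
\end{equation}
Use (\ref{low}) on the left, (\ref{up}) on the right, and let $t\to\infty$. For even $N$, the first relation and the second with $j=2$ give (a). For odd $N$, the second with $j=1$ gives the first part of (b), and (c). The second part of (b) follows directly from (\ref{low}) and (\ref{up}) with $N=L+1$.

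\emph{Step 4: part (d).} The functions $\varphi_0=G$ and $\varphi_1=x^2G$ both belong to the sector that defines $E_0'$. Let $a(\kappa)$ and $b(\kappa)$ be the averages of $x^2$ at the two ends of the path. By Wick's theorem, the average of the product of these two values of $x^2$ is $ab+6\|C\|^2$. Thus
\begin{align}
\det\big[\langle\varphi_i,T_n\varphi_j\rangle\big]&=\int dW\int\big(ab+6\|C\|^2\big)dW-\int a\,dW\int b\,dW\nonumber\\
&\ge6\int dW\int\|C\|^2\,dW .
\end{align}
The last step is (F2), which applies because $a$ and $b$ are bounded and non-increasing. As $n\to\infty$, the determinant becomes the expectation value of $e^{-tH}\otimes e^{-tH}$ in the antisymmetric product $\varphi_0\wedge\varphi_1$. It is therefore at most $c\,e^{-t(E_0+E_0')}$. By (\ref{low}), the upper limit of the right side is at least $c\,e^{-t(E_0+E_2)}$. Letting $t\to\infty$ gives $E_0'\le E_2$. \qed
\end{proof}

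For the non-relativistic oscillator both inequalities in (\ref{chain}) are equalities, so they cannot be improved. The theorem also shows that every state with $L\ge2$, and every $1^+$ state, lies at or above the 2S level. Part (a) says that the leading Regge trajectory $M(L)$ never bends upwards along even $L$. This holds with or without screening.

The restriction to even $L$ is necessary. Take an equal-mass non-relativistic oscillator and add $-u\sum_{i<j}e^{-\mu^2r_{ij}^2}$ with small $u>0$. The lowest states with $L_z=L$ are the homogeneous polynomials of degree $L$ in $\rho^+,\lambda^+$ times a Gaussian. For large $\mu$, the term of each pair acts on them as a multiple of the projector on $(\lambda^+)^L$, with $\vec\lambda$ defined for that pair. The three normalized states have mutual overlaps $(-1/2)^L$. The largest eigenvalue of the sum of the projectors is therefore $\frac32,\frac32,\frac98$ for $L=1,2,3$. To first order in $u$, $2E_2-E_1-E_3$ is a positive multiple of $-3+\frac32+\frac98<0$. Concavity in all $L$ thus fails for three quarks.

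\begin{table}[h]
\caption{Test of Eq. (\ref{chain}), which requires the last three columns to be non-decreasing. Entries are $(2J+1)$-weighted averages of the published masses (in MeV). $\Lambda_c(2765)$ and $\Lambda_b(6070)$ are taken as the 2S states}\label{tab1}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}llccccc}
\hline\noalign{\smallskip}
Baryon & Source & 1S & 1P & 2S & 1D & $2(\mathrm{1P})-\mathrm{1S}$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\Lambda_c$ & Exp. \cite{PDG} & 2286 & 2616 & 2767 & 2871 & 2946\\
$\Lambda_b$ & Exp. \cite{PDG} & 5620 & 5917 & 6072 & 6150 & 6215\\
$\Omega_{cc}$ & \cite{KR} & 3803 & 4005 & \textbf{4099} & \textbf{4085} & 4206\\
$\Omega_{cb}$ & \cite{KR} & 7148 & 7364 & \textbf{7458} & \textbf{7454} & 7581\\
$\Omega_{bb}$ & \cite{KR} & 10390 & 10578 & 10657 & 10658 & 10767\\
$\Omega_{cc}$ & \cite{Ansari} & 3751 & 4003 & 4130 & 4209 & 4254\\
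$\Omega_{cb}$ & \cite{Ansari} & 7122 & 7355 & 7488 & 7506 & 7589\\
\noalign{\smallskip}\hline
\end{tabular*}
\end{table}

Table \ref{tab1} compares (\ref{chain}) with data and with hCQM predictions. The measured $\Lambda_c$ and $\Lambda_b$ spectra and the spectra of Ref. \cite{Ansari} satisfy it. The $\Omega_{cc}$ and $\Omega_{cb}$ averages of Ref. \cite{KR} have 2S above 1D, by 14 and 4 MeV. These averages cannot be the levels of a single Hamiltonian with screened confinement and an attractive Coulomb term, for any string tension or screening factor. By Theorem \ref{th3}, going from the hypercentral potential to pair potentials would not change this.

\section{Hyperfine Corrections and Mass Limits}
\label{sec:4}
\subsection{Hyperfine Corrections}
In this section $V$ is flavour independent, and electromagnetic and isospin effects of a few MeV are neglected. The spin-spin interaction $\sum_{i<j}w_{ij}(r_{ij})\,\vec\sigma_i\cdot\vec\sigma_j$ is treated to first order. We take $w_{ij}$ to depend only on the two flavours and to be completely monotone in $r_{ij}^2$, as it is for Gaussian or Yukawa smearing.

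Let $\overline M$ be the $(2J+1)$-weighted average of a ground state multiplet. Pairs of different flavours drop out of $\overline M$. A pair $ff$ has spin 1 and contributes $h_f(k)=\langle w_{ff}\rangle\ge0$, where $k$ is the third quark. Thus
\begin{equation}
\overline M(cbs)=(cbs),\quad\overline M(ffk)=(ffk)+h_f(k),\quad M(ccc)=(ccc)+3h_c(c).
\end{equation}
The potential $-uw_{ff}$ is admissible for $u>0$. Take it as reinforcement II in Theorem \ref{th1}, with I raising $m_k$, and differentiate at $u=0$. This shows that
\begin{equation}\label{hmon}
h_f(k)\ \text{ is non-decreasing in }m_k .
\end{equation}
In particular $h_s(b)\ge h_s(c)$. Together with $h_c(s)\ge0$, this turns (\ref{a1}) into an inequality between observable masses,
\begin{equation}\label{b1}
\overline M(\Omega_{cb})\le\overline M(\Omega_{cc})+\overline M(\Omega_b)-\overline M(\Omega_c).
\end{equation}
In the same way (\ref{a4}) and $h_c(s)\ge h_c(q)$ give
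\begin{equation}\label{b2}
(bbs)-(bbq)\le\overline M(\Omega_{cb})-\overline M(\Xi_{cb})\le\overline M(\Omega_{cc})-\overline M(\Xi_{cc}).
\end{equation}
From (\ref{a2}), (\ref{a3}), $h_b(s)\ge0$ and $h_c(s)\le h_c(c)$,
\begin{align}
\overline M(\Omega_{cb})&\ge\overline M(\Omega_{cc})+\overline M(\Omega_{ccb})-M(\Omega_{ccc})+[2h_c(c)-h_c(b)],\label{b3}\\
\overline M(\Omega_{bb})&\ge\overline M(\Omega_{cc})+\overline M(\Omega_{cbb})-M(\Omega_{ccc})+[2h_c(c)-h_b(c)].\label{b4}
\end{align}
For the numerical lower limits we \emph{assume} that the two brackets are non-negative and drop them. This is a mild condition. For non-relativistic pairwise oscillator forces $h_c(b)=h_c(c)$ exactly, and the $bb$ hyperfine coupling is suppressed by $m_c^2/m_b^2$.

\subsection{Mass Limits}
The remaining sides of the limits come from Theorem \ref{th2}. For these we assume non-relativistic kinematics and the colour rule $v_{ij}=\frac12v_{q\bar q}$, up to a constant. We also assume $m_c\ge2m_s$ and $r=m_c/m_b\le3/8$. Ref. \cite{KR}, for example, has $r=0.27$.

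The mesons in Theorem \ref{th2} have an antiquark of mass $\bar m=2m_b$ or $m_b+m_c$. We relate them to real mesons as follows. Put $\beta_f=1/m_f$ and $\bar\beta=1/\bar m<\beta_b$. Then $\mathcal M(m_f,\bar m)=m_f+\bar m+\varepsilon(\beta_f+\bar\beta)$, where $\varepsilon$ is concave because it is an infimum of linear functions. Write $(f\bar k)$ for a spin-averaged meson mass and $\delta_k=(b\bar k)-(c\bar k)$. The mean slope of $\varepsilon$ on $[\beta_k+\beta_b,\,\beta_k+\beta_c]$ is
\begin{equation}
S_k=\frac{m_b-m_c-\delta_k}{\beta_c-\beta_b}.
\end{equation}
Let $\bar S_f$ be the mean slope on $[\beta_f+\bar\beta,\,\beta_f+\beta_b]$, so that
\begin{equation}
\mathcal M(m_f,\bar m)=(f\bar b)+\bar m-m_b-(\beta_b-\bar\beta)\,\bar S_f .
\end{equation}
The mean slope of a concave function cannot increase when both ends of the interval move to the right. Hence $\bar S_f\ge S_f$ for every $f$. Also $\bar S_c\le S_b$ because $\beta_c\ge2\beta_b$, and $\bar S_s\le S_c$ because $\beta_s\ge2\beta_c$. The quark masses cancel in differences of the $S_k$. With $\theta=(\beta_b-\bar\beta)/(\beta_c-\beta_b)$, Theorem \ref{th2} gives
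\begin{align}
(cbb)-(bbs)&\ge(c\bar b)-(s\bar b)-\theta\,(\delta_s-\delta_b),\label{c1}\\
(Qbs)-(Qbq)&\ge(s\bar b)-(q\bar b)-\theta\,(\delta_q-\delta_c),\qquad Q=c,b.\label{c2}
\end{align}
Here, $\theta=r/(2-2r)\le3/10$ for the pair $bb$, and $\theta=r^2/(1-r^2)\le9/55$ for the pair $cb$. By (\ref{hmon}), both inequalities remain true with the baryon masses replaced by $\overline M$.

\begin{table}[h]
\caption{Spin-averaged input masses (in MeV). Measured masses are from Refs. \cite{LHCbXi,LHCbOmega,ATLAS,PDG}. The triply heavy masses, and the hyperfine splittings 28(8), 83(9) and 84(6) MeV of $\Omega_b$, $\Xi_{cc}$ and $\Omega_{cc}$, are lattice results \cite{Brown}}\label{tab2}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}ccccccc}
\hline\noalign{\smallskip}
$(c\bar q)$ & $(c\bar s)$ & $(b\bar q)$ & $(b\bar s)$ & $(c\bar c)$ & $(b\bar c)$ & $(b\bar b)$\\
1973 & 2076 & 5313 & 5403 & 3069 & 6323(2) & 9445(1)\\
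\noalign{\smallskip}\hline\noalign{\smallskip}
$\Omega_c$ & $\Omega_b$ & $\Xi_{cc}$ & $\Omega_{cc}$ & $\Omega_{ccc}$ & $\Omega_{ccb}$ & $\Omega_{cbb}$\\
2742(2) & 6065(5) & 3676(6) & 3782(4) & 4796(20) & 8027(22) & 11218(22)\\
\noalign{\smallskip}\hline
\end{tabular*}
\end{table}

The inputs are listed in Table \ref{tab2}. They give $\delta_s-\delta_b=205$ MeV and $\delta_q-\delta_c=86$ MeV. Eq. (\ref{b1}) gives $\overline M(\Omega_{cb})\le3782+6065-2742=7105$ MeV. Eq. (\ref{c1}) gives $\overline M(\Omega_{bb})\le11218-920+0.3\times205\simeq10360$ MeV. All limits are collected in Table \ref{tab3}. Their errors are those of the inputs, added in quadrature, and do not include the error of the potential picture itself.

\begin{table}[h]
\caption{Limits on spin-averaged masses (in MeV), compared with other predictions. The entries of Refs. \cite{Shah,Roberts,Ebert} are taken from the tables of Ref. \cite{KR}. For $\Omega_{cb}$ we list $\frac12(M_{1/2}+M_{3/2})$, which does not exceed $\overline M$ when $M_{1/2}$ is the lighter spin-$\frac12$ mass. The limits in the last row refer to $(bbs)-(bbq)$}\label{tab3}
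\setlength{\tabcolsep}{2pt}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lcccccccc}
\hline\noalign{\smallskip}
 & \multicolumn{2}{c}{Present} & & & & & & \\
Quantity & Lower & Upper & \cite{KR} & \cite{Ansari} & \cite{Shah} & \cite{Roberts} & \cite{Ebert} & \cite{Brown}\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\Omega_{cb}$ & 7013(30) & 7105(7) & 7131 & 7111 & 7162 & 7162 & 7109 & 7029\\
$\Omega_{bb}$ & 10204(30) & 10360(22) & 10390 & & 10460 & 10475 & 10379 & 10296\\
$\Omega_{cb}-\Xi_{cb}$ & 76(1) & 106(7) & & & & & & 69\\
$\Omega_{bb}-\Xi_{bb}$ & 64(1) & 106(7) & & & & & & 130\\
\noalign{\smallskip}\hline
\end{tabular*}
\end{table}

The earlier inequalities that are free of quark masses give wider limits. The baryon-meson inequality $2(fgk)\ge(f\bar g)+(g\bar k)+(k\bar f)$ \cite{RichardRep,NL} gives the lower limits 6901 and 10126 MeV for $\Omega_{cb}$ and $\Omega_{bb}$. Lieb's inequality gives $(bbs)\le2(bss)-(sss)$, which is about 10460 MeV before hyperfine corrections.

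The $\Omega_{cb}$ mass of Ref. \cite{KR} exceeds our upper limit by at least 25 MeV, more than three times the input error. Its $\Omega_{bb}$ mass exceeds the limit by 30 MeV, which is 1.4 times the input error. The masses of Refs. \cite{Shah,Roberts} lie further out, and those of Refs. \cite{Ansari,Ebert} are at the edge. A mass above the limit need not be a numerical error in its own model. It means that no Hamiltonian obeying our assumptions can reproduce that mass together with Table \ref{tab2}.

The lattice masses of $\Omega_{cb}$ and $\Omega_{bb}$ lie inside the limits. The central values of the two lattice $\Omega-\Xi$ splittings have the opposite order to (\ref{b2}), but the individual masses have errors of about 35--45 MeV. More precise lattice results can test this prediction.

In Ref. \cite{Brown} the lightest $\Omega_{cb}$ and $\Omega_{bb}$ lie about 40 and 24 MeV below $\overline M$. The central limits then place these weakly decaying states at about 6.97--7.07 GeV and 10.18--10.34 GeV. The recent $\Omega_{bb}$ estimates of 10.26--10.27 GeV \cite{Nowak} fall in this range.

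\section{Conclusion}
\label{sec:5}
The spectra of the doubly heavy $\Omega$ baryons have been constrained in the exact three-quark problem, for all admissible potentials at once. The ground state mass is submodular in the quark masses. This gives an upper limit on $\Omega_{cb}$ in terms of $\Omega_{cc}$, $\Omega_b$ and $\Omega_c$ alone, which survives first-order hyperfine corrections and semi-relativistic kinematics. With the further conditions of section \ref{sec:4}, the spin-averaged $\Omega_{cb}$ and $\Omega_{bb}$ masses are confined to intervals of about 90 and 160 MeV, and the $\Omega_{cb}-\Xi_{cb}$ splitting to one of 30 MeV.

For the excited states, 2S never lies above 1D, and 1D never lies above $2M(1P)-M(1S)$. The observation of the lowest $P$-wave $\Omega_{cc}$ multiplet would therefore bound both of them. The leading Regge trajectory is concave along even $L$, and in general not along all $L$.

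These are theorems about potential models and not about QCD. The limits on the absolute masses are wider than the errors of direct lattice calculations \cite{Brown,Mathur}, and for the excited states we obtain relations but no absolute masses. The exact Y-shaped string potential, spin-orbit forces and coupling to decay channels are not covered. We have not proved that 1P lies below 2S.

\begin{thebibliography}{99}
\bibitem{LHCbXi} R. Aaij et al. (LHCb Collaboration), Phys. Rev. Lett. \textbf{137}, 021902 (2026).
\bibitem{LHCbOmega} R. Aaij et al. (LHCb Collaboration), arXiv:2609.21921 (2026).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2605.16228 (2026).
\bibitem{KR} A. Kakadiya and A. K. Rai, arXiv:2303.03771 (2023).
\bibitem{Shah} Z. Shah, K. Thakkar and A. K. Rai, Eur. Phys. J. C \textbf{76}, 530 (2016).
\bibitem{Ansari} A. Ansari, C. Menapara and A. K. Rai, arXiv:2610.29242 (2026).
\bibitem{Roberts} W. Roberts and M. Pervin, Int. J. Mod. Phys. A \textbf{23}, 2817 (2008).
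\bibitem{Chen} Y.-K. Chen, L.-Z. Wen, W.-L. Wu, L. Meng and S.-L. Zhu, arXiv:2608.20892 (2026).
\bibitem{Ebert} D. Ebert, R. N. Faustov, V. O. Galkin and A. P. Martynenko, Phys. Rev. D \textbf{66}, 014008 (2002).
\bibitem{Nowak} M. A. Nowak and I. Zahed, arXiv:2610.16841 (2026).
\bibitem{Brown} Z. S. Brown, W. Detmold, S. Meinel and K. Orginos, Phys. Rev. D \textbf{90}, 094507 (2014).
\bibitem{Mathur} N. Mathur, M. Padmanath and S. Mondal, Phys. Rev. Lett. \textbf{121}, 202002 (2018).
\bibitem{Radha} A. Radhakrishnan, D. Chakraborty and N. Mathur, arXiv:2604.13205 (2026).
\bibitem{RichardRep} J.-M. Richard, Phys. Rep. \textbf{212}, 1 (1992).
\bibitem{NL} S. Nussinov and M. A. Lampert, Phys. Rep. \textbf{362}, 193 (2002).
\bibitem{Richard25} J.-M. Richard, arXiv:2506.07764 (2025).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{54}, 1987 (1985).
\bibitem{MRT} A. Martin, J.-M. Richard and P. Taxil, Phys. Lett. B \textbf{176}, 224 (1986).
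\bibitem{KarRos} M. Karliner and J. L. Rosner, arXiv:1912.03204 (2019).
\bibitem{Bagan} E. Bagan, H. G. Dosch, P. Gosdzinsky, S. Narison and J.-M. Richard, Z. Phys. C \textbf{64}, 57 (1994).
\bibitem{GM} H. Grosse and A. Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\bibitem{IK} N. Isgur and G. Karl, Phys. Rev. D \textbf{19}, 2653 (1979).
\bibitem{HR} H. H{\o}gaasen and J.-M. Richard, Phys. Lett. B \textbf{124}, 520 (1983).
\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{73}, 350 (2020).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971).
\bibitem{BK} M. Biskup and R. Koteck\'y, Probab. Theory Relat. Fields \textbf{139}, 1 (2007).
\bibitem{Buchholz} S. Buchholz, Probab. Theory Relat. Fields \textbf{179}, 969 (2021).
\bibitem{Nachtmann} O. Nachtmann, Nucl. Phys. B \textbf{63}, 237 (1973).
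\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vol. I, revised edition (Academic Press, 1980).
\bibitem{KaRi} S. Karlin and Y. Rinott, J. Multivariate Anal. \textbf{10}, 467 (1980).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd edition (De Gruyter, 2012).
\bibitem{Richard94} J.-M. Richard, arXiv:hep-ph/9411216 (1994).
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\end{thebibliography}

\end{document}
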